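\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\OP}{O_{\mathbb{P}}}

\title{A short proof of the functional limit theorems\\ for the Bernoulli sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n^*(t)$ count the boxes of the Bernoulli sieve that receive between $1$ and $n^t$ of $n$ balls. Alsmeyer, Iksanov and Marynych proved functional limit theorems for this process, with Brownian, stable and inverse stable limits. We show by elementary means that $K_n^*(\cdot)$ is uniformly close to a time-reversed renewal counting process minus a deterministic function. All their limit theorems for $K_n^*(\cdot)$ then follow from the classical ones for renewal processes. The approximation uses union bounds and Doob's inequality for the simple random walk. It requires no moment assumption on $\log(1-W)$, where $W$ is the stick-breaking factor, so that assumption can be dropped in every case.
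\end{abstract}

\section{Introduction}

\subsection{The Bernoulli sieve}

Let $W,W_1,W_2,\ldots$ be i.i.d.\ with values in $(0,1)$, and put
\[
p_k^*:=W_1\cdots W_{k-1}(1-W_k),\qquad k\ge1.
\]
Conditionally on these numbers, throw $n$ balls independently, each into box $k$ with probability $p_k^*$. This version of Karlin's occupancy scheme \cite{Karlin} is Gnedin's \emph{Bernoulli sieve} \cite{Gnedin}. Write $Z^*_{n,k}$ for the number of balls in box $k$ and set
\[
K_n^*(t):=\#\{k:1\le Z^*_{n,k}\le n^t\},\quad t\in[0,1],\qquad K_n^*:=K_n^*(1).
\]

\subsection{The $J_1$- and $M_1$-topologies}\label{sec:top}

The following facts about the Skorohod space $D[0,1]$ can be found in \cite[Chapter 12]{Whitt}. Complete the graph of $f\in D[0,1]$ by vertical segments at the jumps. A \emph{parametrization} of $f$ is a continuous curve $(r(s),z(s))_{s\in[0,1]}$ that runs through this graph in order, from $(0,f(0))$ to $(1,f(1))$. The $M_1$-distance of two functions is the infimum of the uniform distances between their parametrizations. It is dominated by the uniform distance. For a continuous limit, $M_1$-, $J_1$- and uniform convergence coincide. All $J_1$-limits in this paper are continuous, so the proofs need only deal with $M_1$.

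With the convention $f(0-):=f(0)$, we shall use three maps. Each acts on parametrizations as shown on the right:
\begin{equation}\label{maps}
\begin{array}{lll}
\Phi f(t):=f(1)-f((1-t)-) & \text{if } f(1-)=f(1),\quad & \big(1-r(1-\cdot),\,z(1)-z(1-\cdot)\big),\\[3pt]
\Psi f(t):=f(t)-tf(1), & & \big(r,\,z-z(1)r\big),\\[3pt]
\Theta f(t):=f(t)/f(1) & \text{if } f(1)>0, & \big(r,\,z/z(1)\big).
\end{array}
\end{equation}
These formulas show that each map is $M_1$-continuous on its domain.

We write $Y_n=\OP(b_n)$ if $Y_n/b_n$ is bounded in probability, and $Y_n=\oP(b_n)$ if it tends to $0$ in probability.

\subsection{Ewens permutations and earlier work}

When $W$ has density $\theta x^{\theta-1}$, the process $K_n^*(t)$ is distributed as the number of cycles of length at most $n^t$ in a Ewens permutation. Its Brownian limit was found by DeLaurentis and Pittel \cite{DP} for $\theta=1$ and by Hansen \cite{Hansen} for all $\theta>0$. The short proofs in \cite{AT,DKT} rest on independence properties special to that case.

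For general $W$, Gnedin, Iksanov and Marynych \cite{GIM} obtained the limit laws of $K_n^*$ by comparing it with the counting function of the perturbed random walk $(|\log p_k^*|)_{k\ge1}$. The functional limit theorems are due to Alsmeyer, Iksanov and Marynych \cite{AIM}; see \cite{GI} for nested schemes. When $\E|\log W|<\infty$, it is assumed in \cite{AIM} that
\begin{equation}\label{moment}
\E|\log(1-W)|^{\beta}<\infty\quad\text{for some }\beta>0,
\end{equation}
and Remark 2.3 there leaves open whether this is needed. Iksanov and Kondratenko \cite{IK} removed the corresponding assumption for perturbed random walks whose steps have finite variance. Combined with \cite{AIM}, their result removes \eqref{moment} in case (A1) below. We know of no earlier proof of cases (A2) and (A3) that places no restriction on $\log(1-W)$.

\section{Main results and discussion}\label{sec:main}

Put $\xi:=|\log W|$, $\eta:=|\log(1-W)|$ and $\mu:=\E\xi$, with $\mu^{-1}:=0$ if $\mu=\infty$. Each of the following conditions comes with a norming function $a$ and a limit process $X$. The function $\ell$ is slowly varying at infinity. In (A2) and (A3), $c(x)\to\infty$ is a positive function with $x\ell(c(x))\sim c(x)^\alpha$, where $\alpha:=2$ in (A2).
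\begin{description}
\item[(A1)] $\sigma^2:=\operatorname{Var}\xi\in(0,\infty)$. Here $a(x):=(\mu^{-3}\sigma^2x)^{1/2}$ and $X$ is standard Brownian motion.
\item[(A2)] $\operatorname{Var}\xi=\infty$ and $\E\xi^2\ind_{\{\xi\le x\}}\sim\ell(x)$. Here $a(x):=\mu^{-3/2}c(x)$ and $X$ is standard Brownian motion.
\item[(A3)] $\Prob\{\xi>x\}\sim x^{-\alpha}\ell(x)$ with $\alpha\in(1,2)$. Here $a(x):=\mu^{-(\alpha+1)/\alpha}c(x)$ and $X$ is the spectrally negative stable L\'evy process with
\[
\E e^{iuX(1)}=\exp\big\{-|u|^\alpha\Gamma(1-\alpha)\big(\cos(\pi\alpha/2)+i\sin(\pi\alpha/2)\operatorname{sgn}u\big)\big\}.
\]
\item[(A4)] $\Prob\{\xi>x\}\sim x^{-\alpha}\ell(x)$ with $\alpha\in(0,1)$. Here $a(x):=x^\alpha/\ell(x)$, and $X(t)$ is the first time at which a subordinator with Laplace exponent $\Gamma(1-\alpha)z^\alpha$ exceeds $t$.
\end{description}
The arrow $\Longrightarrow$ denotes weak convergence in the $M_1$-topology under (A3) and in the $J_1$-topology otherwise. Let $a_n:=a(\log n)$ and
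\[
u_n(t):=\mu^{-1}\int_{(1-t)\log n}^{\log n}\Prob\{\eta\le s\}\,{\rm d}s,\qquad
v_n(t):=\mu^{-1}t\log n-u_n(t).
\]
The next two statements are Theorems 2.2 and 2.5 of \cite{AIM}, the first without assumption \eqref{moment}.

\begin{Theorem}\label{thm:finite}
Under (A1), (A2) or (A3), as $n\to\infty$,
\begin{equation}\label{flt}
\bigg(\frac{K_n^*(t)-u_n(t)}{a_n}\bigg)_{t\in[0,1]}\Longrightarrow\ (X(t))_{t\in[0,1]}
\end{equation}
and
\begin{equation}\label{bridge}
\bigg(\frac{\log n}{\mu a_n}\Big(\frac{K_n^*(t)}{K_n^*}-t+\frac{v_n(t)-tv_n(1)}{u_n(1)}\Big)\bigg)_{t\in[0,1]}\Longrightarrow\ (X(t)-tX(1))_{t\in[0,1]}.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm:infinite}
Under (A4), as $n\to\infty$,
\begin{align*}
\big(K_n^*(t)/a_n\big)_{t\in[0,1]}\ &\Longrightarrow\ \big(X(1)-X((1-t)-)\big)_{t\in[0,1]},\\
\big(K_n^*(t)/K_n^*\big)_{t\in[0,1]}\ &\Longrightarrow\ \big(1-X((1-t)-)/X(1)\big)_{t\in[0,1]}.
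\end{align*}
\end{Theorem}

Both come from a comparison with the renewal counting process
\[
\nu(x):=\#\{k\ge0:|\log W_1|+\cdots+|\log W_k|\le x\}.
\]

\begin{Theorem}\label{thm:approx}
Under any of (A1)--(A4),
\[
\sup_{t\in[0,1]}\big|K_n^*(t)+v_n(t)-\nu(\log n)+\nu((1-t)\log n)\big|=\oP(a_n).
\]
\end{Theorem}

The plan of passing through the time-reversed counting function $N$ of the perturbed random walk is taken from \cite{AIM}, and for $t=1$ from \cite{GIM}. Both of its steps become short once we allow points on the logarithmic scale to move by $h=2\log\log n$, which is negligible compared with $a_n$.

In the first step, \cite[Proposition 4.1]{AIM} estimates the expected numbers of four kinds of misclassified boxes. We use instead that, with high probability, \emph{no} box is misclassified by more than $h$. This is a union bound.

In the second step, \cite{AIM} writes $N$ as a martingale term plus a renewal shot noise. The former is controlled through the Burkholder--Davis--Gundy inequality with moments of high order. The latter requires the functional limit theorem of \cite{Iksanov}, which has its own $M_1$-tightness proof. We use neither. Perturbations smaller than $h$ can be ignored. The remaining ones are so sparse that the random walk underneath them can be replaced by its mean, and then we are counting independent points. The outcome is a bound in the uniform norm, also in the stable case, so no tightness has to be checked.

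Section \ref{sec:prw} states the result on perturbed random walks, and Section \ref{sec:occ} treats the balls. The remaining proofs are in Sections \ref{sec:proofprw} and \ref{sec:proofmain}, and two standard lemmas are proved in the Appendix.

\section{Perturbed random walks}\label{sec:prw}

Let $(\xi_k,\eta_k)_{k\ge1}$ be independent copies of a pair $(\xi,\eta)$ of positive, arbitrarily dependent random variables. Put $S_0:=0$, $S_k:=\xi_1+\cdots+\xi_k$, $T_k:=S_{k-1}+\eta_k$ and, for $x\in\R$,
\[
\nu(x):=\#\{k\ge1:S_{k-1}\le x\},\quad N(x):=\#\{k\ge1:T_k\le x\},\quad g(x):=\mu^{-1}\E\min(\eta,x^+).
\]
In the sieve $\xi_k=|\log W_k|$ and $\eta_k=|\log(1-W_k)|$, so that $p_k^*=e^{-T_k}$.

The only functional limit theorem we import is the classical one for $\nu$, in which the $\eta_k$ do not appear. See \cite[Theorem 1b]{Bingham} and \cite[Section 7.3]{Whitt} for (A1)--(A3), and \cite[Section 3]{MS} for (A4).

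\begin{Theorem}[classical]\label{thm:renewal}
Under any of (A1)--(A4), for every $T>0$,
\[
X_L:=\bigg(\frac{\nu(Lt)-\mu^{-1}Lt}{a(L)}\bigg)_{t\in[0,T]}\Longrightarrow\ (X(t))_{t\in[0,T]},\qquad L\to\infty.
\]
\end{Theorem}

As the supremum norm is continuous in both topologies, it follows that
\begin{equation}\label{tight}
\sup_{0\le x\le TL}|\nu(x)-\mu^{-1}x|=\OP(a(L)).
\end{equation}
Under (A1)--(A3) we also have
\begin{equation}\label{size}
\sqrt L=O(a(L))\quad\text{and}\quad a(L)=o(L).
\end{equation}
Indeed, in (A2) and (A3), $c=c(L)$ satisfies $c^2/L\sim c^{2-\alpha}\ell(c)\to\infty$ and $c/L\sim c^{1-\alpha}\ell(c)\to0$.

\begin{Prop}\label{prop:prw}
Under any of (A1)--(A4), and with no condition on $\eta$,
\[
\sup_{x\le2L}|N(x)-\nu(x)+g(x)|=\oP(a(L)),\qquad L\to\infty.
\]
\end{Prop}

\begin{Rem}
Since $a$ is regularly varying, $2L$ can be replaced by any multiple of $L$. Hence Theorem \ref{thm:renewal} also holds with $N+g$ in place of $\nu$. This is Theorem 3.2 of \cite{AIM} without its moment assumption.
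\end{Rem}

In all that follows $L$ is large and
\[
h:=2\log L,\qquad \gamma:=-\log\E e^{-\xi}\in(0,\infty),\qquad m:=\lceil3L/\gamma\rceil.
\]
Thus $h=o(a(L))$, $me^{-h}\to0$ and $\E e^{-S_m}\le e^{-3L}$.

\section{The occupancy scheme: an approximation result}\label{sec:occ}

\begin{Prop}\label{prop:occ}
Let $W$ have any law on $(0,1)$ and put $L:=\log n$. With probability tending to one, for all $x\in[0,L]$,
\begin{equation}\label{sandwich}
N(x-h)\ \le\ \#\{k:Z^*_{n,k}>ne^{-x}\}\ \le\ \#\{k:Z^*_{n,k}\ge ne^{-x}\}\ \le\ N(x+h).
\end{equation}
\end{Prop}

\begin{proof}
Write $Z_k:=Z^*_{n,k}$ and $\lambda_k:=np_k^*=ne^{-T_k}$. We claim that, with probability tending to one,
\begin{equation}\label{ratio}
Z_k<e^h\lambda_k\quad\text{and}\quad 1+Z_k>2e^{-h}\lambda_k\qquad\text{for all }k\ge1.
\end{equation}
A binomial $(n,p)$ variable $Z$ satisfies
\[
\E Z=np,\qquad \E\frac1{1+Z}=\int_0^1(1-p+ps)^n\,{\rm d}s\le\frac1{np}.
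\]
By Markov's inequality, applied conditionally on $(p_k^*)$, the probability that \eqref{ratio} fails for some $k\le m$ is at most $3me^{-h}\to0$. Moreover,
\[
\E\sum_{k>m}(Z_k+\lambda_k)=2n\,\E e^{-S_m}\le2n^{-2}.
\]
So, with probability tending to one, all $k>m$ have $Z_k=0$ and $0<\lambda_k<1$, and then they too satisfy \eqref{ratio}. This proves the claim.

Assume \eqref{ratio} and let $x\in[0,L]$. If $Z_k\ge ne^{-x}$, the first inequality gives $T_k<x+h$. If $T_k\le x-h$, the second gives $1+Z_k>2ne^{-x}\ge1+ne^{-x}$.
\end{proof}

\section{Proof for Section \ref{sec:prw}}\label{sec:proofprw}

The difference $\nu-N$ is the number of busy servers in an infinite-server queue, a setting in which empirical processes of service times are a familiar tool \cite{KP}. Splitting the perturbations at a threshold is also used in \cite[Proposition 3.1]{AIM}, there to prove a law of large numbers.

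\begin{proof}[Proof of Proposition \ref{prop:prw}]
Write $a:=a(L)$ and $q:=\Prob\{\eta>h\}$, so that $q\to0$. By Lemma \ref{lem:local} we may work on the event $\{S_m>2L\}$, and
\[
\Delta:=\sup_{x\le2L}\big(\nu(x)-\nu(x-h)\big)=\oP(a).
\]
For $x\le2L$, the difference $\nu(x)-N(x)$ counts the $k\le m$ with $S_{k-1}\le x<S_{k-1}+\eta_k$. At most $\Delta$ of these have $\eta_k\le h$. Therefore
\begin{equation}\label{split}
0\le\nu(x)-N(x)-\big(N_0(x)-N_1(x)\big)\le\Delta,
\end{equation}
where
\[
N_i(x):=\#\{1\le k\le m:\ \eta_k>h,\ S_{k-1}+i\eta_k\le x\},\qquad i=0,1.
\]

\smallskip\noindent\textsc{Cases (A1)--(A3).}
Let $M:=\max_{k\le m}|S_k-\mu k|$. Since $\nu(S_k)=k+1$,
\[
M\le\mu+\mu\sup_{0\le x\le S_m}|\nu(x)-x/\mu|=\OP(a)
\]
by \eqref{tight} and the law of large numbers for $S_m$. Replace the walk by its mean:
\[
H_i(x):=\#\{1\le k\le m:\ \eta_k>h,\ \mu(k-1)+i\eta_k\le x\}.
\]
No point has moved by more than $M$, so
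\begin{equation}\label{shift}
H_i(x-M)\le N_i(x)\le H_i(x+M).
\end{equation}
The function $H_i$ counts $m$ independent points, if we place the $k$th point at $+\infty$ when $\eta_k\le h$. By Lemma \ref{lem:max} and \eqref{size},
\[
R_i:=\sup_{x\in\R}|H_i(x)-\E H_i(x)|=\OP(\sqrt{mq})=\oP(a).
\]
Next, $\E H_i(x)=\E[G(x-i\eta);\,\eta>h]$, where $G(y):=\#\{1\le k\le m:\mu(k-1)\le y\}$ is within $1$ of $\min(y^+/\mu,m)$. Jensen's inequality gives $\gamma\le\mu$ and thus $2L\le\mu m$. Hence $|G(y+d)-y^+/\mu|\le1+|d|/\mu$ for $y\le2L$ and $d\in\R$. With $b_i(x):=\mu^{-1}\E[(x-i\eta)^+;\,\eta>h]$ we obtain
\[
|H_i(x+d)-b_i(x)|\le R_i+q(1+|d|/\mu)\qquad\text{for all }x\le2L,\ d\in\R.
\]
This holds for all $d$ simultaneously, so we may take $d=\pm M$, however $M$ depends on the $\eta_k$. By \eqref{shift},
\begin{equation}\label{rare}
\sup_{x\le2L}|N_i(x)-b_i(x)|\le R_i+q(1+M/\mu)=\oP(a).
\end{equation}
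Finally, $b_0(x)-b_1(x)=\mu^{-1}\E[\min(\eta,x^+);\,\eta>h]$ is within $h/\mu$ of $g(x)$. Together with \eqref{split} and \eqref{rare}, this proves the assertion.

\smallskip\noindent\textsc{Case (A4).}
Now $g=0$, and $0\le N_0(x)-N_1(x)\le\#\{k\le\nu(2L):\eta_k>h\}$ for $x\le2L$. For $C,\varepsilon>0$, Markov's inequality shows that this bound exceeds $\varepsilon a$ with probability at most $\Prob\{\nu(2L)>Ca\}+Cq/\varepsilon$. Let $L\to\infty$ and then $C\to\infty$, and use \eqref{tight} and \eqref{split}.
\end{proof}

\section{Proofs for Section \ref{sec:main}}\label{sec:proofmain}

Let $L:=\log n$. All error terms below are uniform in $x\in[0,L]$ or $t\in[0,1]$.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
We have $|g(x\pm h)-g(x)|\le\mu^{-1}h$ and, by Lemma \ref{lem:local}, $\nu(x\pm h)-\nu(x)=\OP(h)$. Proposition \ref{prop:prw} therefore shows that both outer terms of \eqref{sandwich} equal $\nu(x)-g(x)+\oP(a_n)$. By Proposition \ref{prop:occ}, so do the inner terms. Taking $x=L$ and $x=(1-t)L$ gives
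\begin{align*}
K_n^*(t)&=\#\{k:Z^*_{n,k}\ge1\}-\#\{k:Z^*_{n,k}>n^t\}\\
&=\nu(L)-\nu((1-t)L)-\big(g(L)-g((1-t)L)\big)+\oP(a_n).
\end{align*}
Since $g(x)=\mu^{-1}\int_0^x\Prob\{\eta>s\}\,{\rm d}s$ for $x\ge0$, the increment of $g$ here is $v_n(t)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:finite} and \ref{thm:infinite}]
Put $Y_n:=(K_n^*(\cdot)-u_n)/a_n$, where $u_n=0$ under (A4). As $u_n(t)+v_n(t)=\mu^{-1}tL$, Theorem \ref{thm:approx} says that
\[
Y_n(t)=X_L(1)-X_L(1-t)+\oP(1).
\]
Let $\widetilde X_L$ be $X_L$ on $[0,1]$, with its value at $1$ replaced by its left limit there. The jumps of $X_L$ have size $1/a_n\to0$. Hence $\widetilde X_L\Longrightarrow X$ by Theorem \ref{thm:renewal}, and $Y_n=\Phi\widetilde X_L+\oP(1)$ with $\Phi$ from \eqref{maps}. Since $X$ is a.s.\ continuous at $1$, the continuous mapping theorem yields
\[
Y_n\Longrightarrow\Phi X.
\]
Under (A4) this is the first assertion of Theorem \ref{thm:infinite}. The second follows on applying $\Theta$, because $\Phi X(1)=X(1)>0$ a.s.

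Under (A1)--(A3), $X$ has stationary independent increments and no fixed jumps. So $\Phi X$ has the law of $X$, which proves \eqref{flt}. Further, $0\le v_n(t)\le v_n(1)=o(L)$, whence $u_n(1)\sim L/\mu$ and
\[
w_n(t):=\frac{u_n(t)}{u_n(1)}=t-\frac{v_n(t)-tv_n(1)}{u_n(1)}=t+o(1).
\]
By \eqref{flt} and \eqref{size}, $\sup_t|Y_n(t)|=\OP(1)$ and $\mu K_n^*/L=1+\oP(1)$. The process in \eqref{bridge} is therefore
\[
\frac{L}{\mu a_n}\Big(\frac{K_n^*(t)}{K_n^*}-w_n(t)\Big)
=\frac{L}{\mu K_n^*}\big(Y_n(t)-w_n(t)Y_n(1)\big)=\Psi Y_n(t)+\oP(1),
\]
and it converges weakly to $\Psi X$.
\end{proof}

\section{Appendix}

The first lemma is a routine bound on renewal increments; compare \cite[Lemma 7.2]{AIM}.

\begin{Lemma}\label{lem:local}
For any positive $\xi$, as $L\to\infty$, we have $\Prob\{S_m>2L\}\to1$ and
\[
\Delta=\sup_{x\le2L}\big(\nu(x)-\nu(x-h)\big)=\OP(h).
\]
\end{Lemma}

\begin{proof}
Markov's inequality gives $\Prob\{S_j\le y\}\le e^{y-\gamma j}$. In particular $\Prob\{S_m\le2L\}\le e^{-L}$. Let $j:=\lceil2h/\gamma\rceil$. If $S_m>2L$ and $\Delta>j$, then $S_{k+j}-S_k\le h$ for some $0\le k<m$. This has probability at most $me^{h-\gamma j}\le me^{-h}\to0$.
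\end{proof}

The second is a weak form of known inequalities for empirical distribution functions of non-identically distributed variables, see \cite{MZ}. The proof is the usual symmetrization.

\begin{Lemma}\label{lem:max}
Let $\zeta_1,\ldots,\zeta_m$ be independent with values in $\R\cup\{+\infty\}$, each finite with probability $q$. Then $H(x):=\#\{k:\zeta_k\le x\}$ satisfies
\[
\E\sup_{x\in\R}|H(x)-\E H(x)|\le4\sqrt{mq}.
\]
\end{Lemma}

\begin{proof}
Take an independent copy $(\zeta_k')$ of $(\zeta_k)$, and independent fair signs $\varepsilon_k$ independent of both. Swapping $\zeta_k$ with $\zeta_k'$ preserves the joint law. With Jensen's inequality, this bounds the expectation in question by
\[
\E\sup_x\Big|\sum_k\varepsilon_k\big(\ind_{\{\zeta_k\le x\}}-\ind_{\{\zeta'_k\le x\}}\big)\Big|
\le2\,\E\sup_x\Big|\sum_k\varepsilon_k\ind_{\{\zeta_k\le x\}}\Big|.
\]
Condition on $(\zeta_k)$, let $J$ be the number of finite $\zeta_k$, and list these in nondecreasing order. The sums on the right are then positions of one simple random walk during its first $J$ steps. By Doob's $L^2$-inequality, their maximal modulus has conditional mean at most $2\sqrt J$. Finally, $\E\sqrt J\le\sqrt{mq}$.
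\end{proof}

\end{document}
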